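\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{Optimal Majority Finding with Bounded Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{majority problem} we are given $n$ balls with arbitrarily many colors and may ask whether two balls have the same color. We must find a color that occurs more than $n/2$ times or report that there is none. Deterministic algorithms need $\lceil 3n/2\rceil-2$ comparisons, and the best Las Vegas algorithms make $7n/6+o(n)$ comparisons in expectation. Gawrychowski, Suomela, and Uzna\'nski (SWAT 2016) left open what Monte Carlo algorithms can achieve. We show that the bounded-error complexity of the problem is $n+o(n)$. This holds for the customary error probability $1/3$, and for every fixed error probability that is at least $1/10$ and less than $1/2$. Our algorithm treats the problem as a classification with two pivots, as in the analysis of dual-pivot quicksort by Aum\"uller and Dietzfelbinger, and recovers the cost of the comparisons made with the wrong pivot. For smaller fixed error probabilities we place the leading coefficient between $1$ and $103/96$, and we show that it is below $7/6$ even when the error probability is polynomially small.
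\end{abstract}

\section{Introduction}\label{sec:intro}

The majority vote algorithm of Boyer and Moore~\cite{BM} is a standard example in courses on algorithms. Its input consists of $n$ colored balls. The only access to the input is by \emph{comparing} two balls, which reveals whether their colors are equal. The task is to output a ball whose color occurs more than $n/2$ times, or the answer ``none'' if there is no such color. One pass over the input yields a candidate and a second pass counts it, at a total cost of at most $2n$ comparisons. Fischer and Salzberg~\cite{FS} proved that the exact deterministic complexity is $\lceil 3n/2\rceil-2$. Under the promise that only two colors occur, the problem is easier. It then takes about $n$ comparisons in the worst case~\cite{SW}, and $2n/3+o(n)$ on average~\cite{ARS} or with randomization~\cite{HKM}.

Randomized algorithms for arbitrarily many colors were studied by Gawrychowski, Suomela, and Uzna\'nski~\cite{GSU}. They gave a Las Vegas algorithm that makes $7n/6+o(n)$ comparisons, both in expectation and with high probability, and they proved a lower bound of $1.019n$. Very recently the lower bound was raised to $7n/6-O(n^{99/100})$~\cite{Tight}. These lower bounds depend on the algorithm never being wrong, and the Monte Carlo case was left open in~\cite{GSU}. For two colors, De Marco and Pelc~\cite{DMP} showed that Monte Carlo algorithms need $\Omega(n)$ comparisons, and Christofides~\cite{Chr} showed that the right answer is close to $2n/3$ when the error probability is small. To our knowledge, no lower bound beyond the two-color one and no upper bound below $7n/6$ was known for the general problem.

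Let $R_\varepsilon(n)$ be the least $m$ such that some randomized algorithm never makes more than $m$ comparisons and is correct with probability at least $1-\varepsilon$ on every input. We prove that
\begin{equation}\label{eq:main}
R_\varepsilon(n)=n+o(n)\qquad\text{for every fixed $\varepsilon$ with }\tfrac1{10}\le\varepsilon<\tfrac12 .
\end{equation}
So allowing errors saves the entire additional $n/6$. Finding the majority then costs asymptotically no more than counting the balls of one given color.

Our starting point is the analysis of dual-pivot quicksort by Aum\"uller and Dietzfelbinger~\cite{AD}. They regard partitioning as the task of classifying elements with the help of two pivots. Its cost consists of an unavoidable part and of the number of elements that are compared with the ``wrong'' pivot first. A sample shows which pivot is the right one, and this makes the second part as small as possible. The majority problem has the same structure. A small sample leaves at most two plausible colors, each represented by a pivot. If we knew which of the two to count, one comparison per ball would suffice. Additional comparisons arise only for balls that were compared with the other pivot first.

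The difficulty is that the guess must be much more accurate than in quicksort. There, a wrong guess between two classes of nearly equal size does little harm. Here it leads to a wrong answer. Let $r$ be the number of balls that have neither of the two most frequent colors. If there is a majority, it leads the second color by more than $r$. A sample of size $o(n)$ detects such a lead only if $r$ is much larger than $\sqrt n$. We overcome this with two strategies, each of cost $n+o(n)$.
\begin{itemize}
\item[(i)] Strategy $\mathcal R$ uses half of the input as its sample. A ball that differs from the wrong pivot is very likely to have the right color. Instead of being checked by a second comparison, it serves as the \emph{pivot} for a few new balls, which confirms its color at no cost. This strategy errs when its guess is wrong, and it works well for large $r$.
\item[(ii)] Strategy $\mathcal P$ needs no guess. It obtains the candidate by repeated pairing and then checks it only approximately. It can be misled when two of the $r$ exceptional balls meet, and it works well for small $r$.
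\end{itemize}
By the birthday paradox, $\mathcal P$ becomes unreliable at $r=\Theta(\sqrt n)$, just where $\mathcal R$ becomes reliable. Up to negligible terms, $\mathcal R$ errs only on inputs with a majority and $\mathcal P$ only on inputs without one. A random choice between the two keeps the error below $1/10$ throughout the transition.

The pairing procedure goes back to work on two colors~\cite{SW,ARS,HKM}. Its combination with an initial sample and an exact verification is the algorithm of~\cite{GSU}. What we add to it and to the ideas from~\cite{AD} are the reuse of unconfirmed balls as pivots, the approximate verification, the random choice between the strategies, and the lower bound.

In Section~\ref{sec:basic} we reduce the problem to inputs with two almost equally frequent colors. Sections~\ref{sec:recycle} and~\ref{sec:pair} analyze the two strategies, and Section~\ref{sec:opt} combines them. In Section~\ref{sec:lower} we show that $n-O(\sqrt n\log^3n)$ comparisons are necessary for every fixed $\varepsilon<1/2$.\footnote{Logarithms are to base $2$. The standard normal distribution function is denoted by $\Phi$.} Section~\ref{sec:small} deals with smaller error probabilities. For fixed $\varepsilon<1/10$ we do not determine the leading coefficient, but we confine it to the interval $[1,\,103/96]$.

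\section{Basic Approach: Classification with Two Pivots}\label{sec:basic}

We call an input \emph{positive} if it has a majority and \emph{negative} otherwise. Let colors $1$ and $2$ be the two most frequent ones, with $n_1\ge n_2$ balls, respectively. All other balls are called \emph{gray}, although they need not share a color. We write
\[
r=n-n_1-n_2\qquad\text{and}\qquad K=r/\sqrt n .
\]
An input is \emph{close} if $n_2\ge n/2-2n^{0.6}$. In a close input, $n_1$ and $n_2$ are both $n/2+O(n^{0.6})$, and $r\le4n^{0.6}$.

We assume that $n$ is large, and all estimates are uniform over the inputs. An event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $n^{-\omega(1)}$. We say that a strategy makes $cn+o(n)$ comparisons w.v.h.p.\ if for every fixed $\eta>0$ it makes at most $(c+\eta)n$ comparisons w.v.h.p. Stopping it at this bound increases its error probability by only $n^{-\omega(1)}$. Hence such statements suffice for upper bounds on $R_\varepsilon(n)$.

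We often use Hoeffding's inequality~\cite{Hoe}: the sum of $k$ random draws from a population of numbers in $[0,1]$, with or without replacement, deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/k)$.

\paragraph{Choosing the Pivots}
Draw $\lceil n^{0.1}\rceil$ balls independently at random and compare all pairs of them. Let the pivots $p$ and $q$ be balls of the two most frequent colors in this sample. Then draw another $s=\lceil n^{0.9}\rceil$ balls independently and compare each with both pivots. Let $\hat n_p$ and $\hat n_q$ be the numbers of matches, multiplied by $n/s$. (If the first sample has only one color, there is no $q$ and we put $\hat n_q=0$.) These steps take $O(n^{0.9})$ comparisons.

If $\min(\hat n_p,\hat n_q)<n/2-n^{0.6}$, we \emph{count directly}. That is, we compare all balls with the pivot that has the larger estimate, and we output this pivot if its color occurs more than $n/2$ times and ``none'' otherwise.

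\begin{lemma}\label{lem:sample}
W.v.h.p., either we count directly and the output is correct, or we do not count directly, the input is close, and the pivots have the colors $1$ and $2$ in some order.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, the following holds w.v.h.p. Both estimates are within $n^{0.56}$ of the true numbers. Moreover, a majority color makes up at least $40\%$ of the first sample, and is therefore the color of a pivot.

Direct counting is always correct on negative inputs. On a positive input the estimate for the majority color exceeds $n/2-n^{0.6}$. If we count directly, the other estimate is below this value, so we count the right color. If we do not count directly, both pivot colors occur at least $n/2-2n^{0.6}$ times.
\end{proof}

In Sections~\ref{sec:recycle} and~\ref{sec:pair} we assume that the input is close and that the pivots have the colors $1$ and $2$. The pivots remain part of the input, and a ball compared with itself counts as a match.

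Suppose each ball has been compared with one pivot, and we now want to count the color of the pivot $g\in\{p,q\}$. Balls that were compared with $g$ are settled, and so are balls that matched the other pivot. We call the remaining balls \emph{suspects}. Comparing them with $g$ gives a total cost of
\begin{equation}\label{eq:act}
n+(\text{number of suspects}).
\end{equation}
The second summand corresponds to the additional cost term of~\cite{AD}. We next show how to avoid paying it.

\section{Recycling the Comparisons with the Wrong Pivot}\label{sec:recycle}

Let $h=\lfloor n/4\rfloor$ and $\tau=\lceil\log^2n\rceil$. Strategy $\mathcal R$ arranges the balls in a random order $a_1,\dots,a_n$ and proceeds as follows.
\begin{enumerate}
\item Compare $a_1,\dots,a_h$ with $p$ and $a_{h+1},\dots,a_{2h}$ with $q$. Let $g$ be the pivot with more matches, breaking a tie in favor of $p$. This determines the suspects among these $2h$ balls. The balls $a_{2h+1},\dots,a_n$ are \emph{fresh}.
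\item While there are an unused suspect and at least $\tau$ unused fresh balls, play a \emph{round}. Take the next suspect $z$ and compare it with successive fresh balls, until there have been two matches or $\tau$ fresh balls have been used.

If there were two matches, the round is \emph{accepted}. Record $z$ and its two matches as having the color of $g$, and the other fresh balls of the round as not having it. Otherwise the round is \emph{rejected}, and we compare $z$ and the $\tau$ fresh balls with $g$.
\item Compare all unused suspects and all unused fresh balls with $g$. Output $g$ if more than $n/2$ balls have been found or recorded to have its color, and ``none'' otherwise.
\end{enumerate}
There are about $n/8$ suspects, and a round uses about four fresh balls. So the $n/2$ fresh balls are just enough.

\begin{lemma}\label{lem:Rcost}
Strategy $\mathcal R$ makes $n+O(n^{0.6}\log^2n)$ comparisons w.v.h.p.
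\end{lemma}

\begin{proof}
Apart from one comparison per ball, we pay $\tau+1$ for each rejected round and $1$ for each unused suspect. By Hoeffding's inequality and a union bound, the following holds w.v.h.p.\ for both colors $c\in\{1,2\}$. Each of the first two quarters contains $n/8+O(n^{0.6})$ balls of color $c$, there are $n/4+O(n^{0.6})$ fresh balls of color $c$, and any $\tau$ consecutive positions contain at least two balls of color $c$.

A suspect that is not gray has the color of $g$, so its round is accepted. Hence at most $r$ rounds are rejected.

Suppose a suspect remains unused. Then fewer than $\tau$ fresh balls remain unused, and at most $r\tau$ fresh balls are used in rounds with a gray suspect. Every other round uses exactly two fresh balls of the color of $g$. So there are at least $n/8-O(n^{0.6}\tau)$ rounds. Since there are $n/8+O(n^{0.6})$ suspects, only $O(n^{0.6}\tau)$ of them remain unused.
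\end{proof}

\begin{lemma}\label{lem:Rerr}
The error probability of $\mathcal R$ is $o(1)$ on negative inputs and at most $\Phi(-K)+o(1)$ on positive inputs.
\end{lemma}

\begin{proof}
We first show that with probability $1-o(1)$ all records are correct. A wrong record requires an accepted round with a gray suspect. Such a round contains two gray fresh balls.

Reveal the colors of $a_1,a_2,\dots$ one at a time. For $0\le i<n$ let $Y_i$ be the fraction of gray balls among $a_{i+1},\dots,a_n$. (As in the study of on-track nodes in~\cite{AD}, we have to control the composition of the unseen part of the input.) The sequence $(Y_i)$ is a nonnegative martingale with $Y_0=r/n=O(n^{-0.4})$. By Doob's maximal inequality,
\[
\Pr\bigl(\max\nolimits_i Y_i>n^{-0.35}\bigr)=O(n^{-0.05}).
\]
The colors of $a_1,\dots,a_i$ determine whether a round with a gray suspect starts at position $i+1$. Given these colors, the next $\tau$ balls contain two gray ones with probability at most $\tau^2Y_i^2$. There are at most $r$ such rounds. Therefore the probability of a wrong record is at most
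\[
O(n^{-0.05})+r\tau^2n^{-0.7}=o(1).
\]

If all records are correct, the output can only be wrong if the input is positive and $g$ has color $2$. So let the input be positive. Let $B$ be the number of balls of color $1$ among $a_1,\dots,a_{2h}$. Let $G$ be the number of gray balls in the quarter that is compared with the pivot of color $2$. In Step~1, the number of matches for color $1$ minus the number of matches for color $2$ equals $B+G-h$. A wrong guess thus requires $B+G\le h$.

We have $\E(B)=2hn_1/n>h$. Also $\E(G)\ge r/4-1$ and $\Var(G)\le r$, so $G\ge r/4-n^{0.4}$ with probability $1-o(1)$ by Chebyshev's inequality. Hence
\[
\Pr(\text{guess wrong})\le\Pr\bigl(B-\E(B)<-r/4+n^{0.4}\bigr)+o(1).
\]
The variable $B$ is hypergeometric with variance $(1+o(1))\,n/16$. By the central limit theorem for the hypergeometric distribution, the distribution function of $(B-\E(B))/(\sqrt n/4)$ converges uniformly to $\Phi$. The right-hand side is therefore $\Phi(-K)+o(1)$.
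\end{proof}

\section{A Strategy That Needs No Guess}\label{sec:pair}

For small $K$ the guess of $\mathcal R$ is hardly better than a coin flip. We now obtain the candidate by pairing instead.

\subsection{The Pairing Procedure}

A \emph{block of level $i$} is a set of $2^i$ balls known to have the same color. Blocks are compared through representatives. We start with $n$ blocks of level $0$. For $i=0,1,2,\dots$, shuffle the blocks of level $i$ at random and compare the first with the second, the third with the fourth, and so on. Two matching blocks are united into a block of level $i+1$. Two differing blocks are put aside as a \emph{mixed pair} of level $i$, keeping their order. If the number of blocks is odd, the last one is a \emph{leftover}.

No color occupies more than half of a mixed pair. The sizes of the leftovers are distinct powers of two, so the largest leftover has more balls than all the others together. Consequently, if there is a majority, then the largest leftover exists and has the majority color.

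\begin{lemma}\label{lem:pairs}
Let $i$ be fixed. W.v.h.p., for all $c,c'\in\{1,2\}$ there are $n/(2\cdot4^i)+O(n^{0.6})$ blocks of level $i$ and color $c$, and $n/(8\cdot4^i)+O(n^{0.6})$ of the pairs compared on level $i$ have the colors $(c,c')$ in this order. The procedure makes $2n/3+o(n)$ comparisons w.v.h.p.
\end{lemma}

\begin{proof}
We use induction on $i$. The statement about blocks holds for $i=0$ because the input is close. On every level there are at most $r$ gray blocks.

The first members of the pairs on level $i$ form a random sample of half of the blocks. Given the first members, the partners of those with color $c$ form a random sample of the remaining blocks. Two applications of Hoeffding's inequality yield the statement about pairs. For $c=c'$ this is the statement about blocks on level $i+1$.

Now fix $I$. The levels below $I$ cost at most $\sum_{i\ge0}n/(2\cdot4^i)+O(n^{0.6})=2n/3+O(n^{0.6})$ comparisons. Each later comparison reduces the number of blocks still in play, so there are at most $n/4^I+O(n^{0.6})$ later comparisons. Since $I$ is arbitrary, the last claim follows.
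\end{proof}

\subsection{Approximate Verification}

Strategy $\mathcal P$ runs the pairing procedure and compares all leftovers with both pivots. If there is no leftover, or the largest one is gray, it outputs ``none''. Otherwise let $g$ be the pivot that matches the largest leftover. The strategy computes a count $N$ as follows.
\begin{enumerate}
\item Count the balls in the leftovers that match $g$.
\item For each mixed pair of level $i\ge1$, add $2^i$ without making any comparison.
\item For each mixed pair of level $0$, compare its first ball with $g$. If they match, add $1$. Otherwise the second ball of the pair becomes a suspect.
\item Divide the suspects into triples at random, and test with two comparisons whether a triple has a single color. If so, add $3$. The members of all other triples, and the at most two remaining suspects, are compared with $g$ and counted if they match.
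\end{enumerate}
It outputs $g$ if $N>n/2$, and ``none'' otherwise.

We call a suspect an \emph{impostor} if it does not have the color of $g$. An impostor comes from a mixed pair in which this color does not occur. Such a pair contains a gray ball, so there are at most $r$ impostors.

\begin{lemma}\label{lem:Pcost}
Strategy $\mathcal P$ makes $n+o(n)$ comparisons w.v.h.p.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pairs} there are $n/4+O(n^{0.6})$ mixed pairs of level $0$. For either choice of $g$ they yield $n/8+O(n^{0.6})$ suspects. A triple that fails its test contains an impostor, so at most $r$ triples fail. The leftovers cost $O(\log n)$ comparisons. The total is
\[
\frac23n+\frac14n+\frac23\cdot\frac18n+o(n)=n+o(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Perr}
Strategy $\mathcal P$ is always correct on positive inputs. On negative inputs its error probability is at most $\min(1,K^2/4)+o(1)$.
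\end{lemma}

\begin{proof}
The count $N$ is never smaller than the true number of balls with the color of $g$. On a positive input this color is the majority color, which proves the first statement.

The count can be too large only through a triple of impostors, or through a mixed pair of level at least $1$ in which the color of $g$ does not occur. W.v.h.p.\ there are at least $n/9$ suspects. A triple of impostors then occurs with probability at most
\begin{equation}\label{eq:triple}
n\,(9r/n)^3=O(n^{-0.2}).
\end{equation}
Let $\Gamma$ be the number of gray blocks of level $1$. Then
\[
\E(\Gamma)\le\frac n2\cdot\frac{r(r-1)}{n(n-1)}\le\frac{K^2}2=O(n^{0.2}),
\]
so $\Gamma\le n^{0.3}$ with probability $1-o(1)$. W.v.h.p.\ there are at least $n/5$ blocks of level $1$. Under these conditions, two gray blocks are compared on level $1$ with probability $O(\Gamma^2/n)=o(1)$.

Assume from now on that there is no triple of impostors and that no two gray blocks are compared on level $1$. Then there are no gray blocks above level $1$. Hence $N$ exceeds the true number by exactly $2$ for each gray block of level $1$ that is paired with a block of the other pivot's color. Let the input be negative. There are two ways in which $N>n/2$ can happen.
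\begin{enumerate}
\item \emph{The pivot $g$ has color $2$.} Then $N\le n_2+2\Gamma\le(n-r)/2+2\Gamma$, so we need $\Gamma>r/4$. This is impossible for $r=0$. Otherwise it has probability at most $2r/n=o(1)$ by Markov's inequality.
\item \emph{The pivot $g$ has color $1$.} Then some gray block of level $1$ must be paired with a block of color $2$. By Lemma~\ref{lem:pairs}, w.v.h.p.\ a fraction of $1/2+o(1)$ of the blocks of level $1$ has color $2$. These blocks are shuffled anew, so a union bound over the gray blocks gives a probability of at most
\[
(1/2+o(1))\,\E(\Gamma)+o(1)\le(1+o(1))\,K^2/4+o(1).
\]
\end{enumerate}
For $K\le2$ this gives the claimed bound, and for $K>2$ the bound is trivial.
\end{proof}

\section{An Asymptotically Optimal Strategy}\label{sec:opt}

The two strategies err on different kinds of input. Their error bounds are given by the functions
\[
\alpha(x)=\min(1,x^2/4)\qquad\text{and}\qquad\beta(x)=\Phi(-x)
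\]
at $x=K$. The sample from Section~\ref{sec:basic} provides the estimate $\hat K=(n-\hat n_p-\hat n_q)/\sqrt n$. We consider the following strategy $\mathcal M$: \emph{Choose the pivots, and count directly if the estimates say so. Otherwise run $\mathcal P$ with probability $\beta(\hat K)/(\alpha(\hat K)+\beta(\hat K))$, and run $\mathcal R$ with the remaining probability.}

\begin{theorem}\label{thm:upper}
Strategy $\mathcal M$ makes $n+o(n)$ comparisons w.v.h.p., and its error probability is at most $1/10.05+o(1)$. Consequently, $R_{1/10}(n)\le n+o(n)$.
\end{theorem}

\begin{proof}
The cost bound follows from Lemmas~\ref{lem:sample}, \ref{lem:Rcost}, and~\ref{lem:Pcost}. For the error, by Lemma~\ref{lem:sample} it suffices to consider close inputs and pivots of the colors $1$ and $2$. Then $\hat K$ has mean $K$ and variance at most $r/s=O(n^{-0.3})$. So $|\hat K-K|\le n^{-0.1}$ with probability $1-o(1)$. The functions $\alpha$ and $\beta$ are Lipschitz continuous, so replacing $K$ by $\hat K$ changes their values by only $o(1)$.

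By Lemmas~\ref{lem:Rerr} and~\ref{lem:Perr}, given such a value of $\hat K$, the error probability on both positive and negative inputs is at most
\begin{equation}\label{eq:mix}
\frac{\alpha(\hat K)\,\beta(\hat K)}{\alpha(\hat K)+\beta(\hat K)}+o(1).
\end{equation}
The fraction is $0$ for $\hat K=0$. Otherwise it is at most $1/f(\hat K)$, where
\[
f(x)=\frac4{x^2}+\frac1{\Phi(-x)}\qquad(x>0).
\]
Since $\Phi$ is log-concave, $f$ is convex. From $\Phi(-1)=0.15865\ldots$, $\Phi'(1)=0.24197\ldots$, and $\Phi(-0.85)=0.19766\ldots$ we obtain
\[
10.30<f(1)<10.31,\qquad 0<f'(1)<1.62,\qquad f(0.85)>10.5 .
\]
For $x\ge0.85$ the tangent at $1$ gives $f(x)\ge10.30-0.15\cdot1.62>10.05$. For $x<0.85$, convexity and $f(0.85)>f(1)$ give $f(x)\ge f(0.85)$.
\end{proof}

\paragraph{Remark}
The bound \eqref{eq:mix} is $o(1)$ if $K\to0$ or $K\to\infty$. So the error probability of $\mathcal M$ vanishes unless the number of balls outside the two most frequent colors is of order exactly $\sqrt n$.

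\section{A Matching Lower Bound}\label{sec:lower}

We now show that one comparison per ball is essentially unavoidable. The hard inputs have one frequent color, and every other ball has a color of its own. A short computation must leave many balls of the frequent color unconfirmed. We show that it then cannot tell $\lfloor n/2\rfloor$ such balls from $\lfloor n/2\rfloor+1$.

\begin{theorem}\label{thm:lower}
For every fixed $\varepsilon<1/2$ and all sufficiently large $n$, we have $R_\varepsilon(n)>n-2\sqrt n\log^3n$.
\end{theorem}

\begin{proof}
We identify a set $B\subseteq\{1,\dots,n\}$ with the input in which the balls of $B$ are black and all other balls have pairwise distinct further colors. Let $k=\lfloor n/2\rfloor$, and let $\mathcal B$ be the family of all sets of size $k$ or $k+1$. The former are negative inputs and the latter are positive. Note that $|\mathcal B|\ge2^n/(n+1)$. Put
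\[
L=\log n,\qquad b=\sqrt n\,L^2,\qquad d=2n/(b/2)=4\sqrt n/L^2,\qquad\pi=1/(dL).
\]
A randomized algorithm is a distribution over decision trees. It therefore suffices to show that every decision tree of depth at most $n-2bL$ errs on a fraction of at least $1/2-o(1)$ of $\mathcal B$. We may assume that the tree never compares a ball with itself.

For a leaf $\ell$, let $C_\ell$ be the set of balls that take part in a comparison with outcome ``equal'' on the path to $\ell$. Let $G_\ell$ be the graph on all balls whose edges are the comparisons with outcome ``unequal'' on this path. Then
\begin{equation}\label{eq:leaf}
B\text{ reaches }\ell\iff C_\ell\subseteq B\text{ and $B$ is an independent set in }G_\ell .
\end{equation}

\emph{Most inputs have many unconfirmed black balls.} Call $B$ \emph{rich} if $|B\setminus C_\ell|\ge b$, where $\ell$ is the leaf reached by $B$. A set $B$ is determined by $\ell$ and $B\setminus C_\ell$. So the number of sets that are not rich is at most $2^{n-2bL}(n+1)^b=o(|\mathcal B|)$.

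\emph{Many of these balls can be recolored independently.} Mark every ball independently with probability $\pi$. Let $J_\ell$ be the set of marked balls outside $C_\ell$ that have no marked neighbor in $G_\ell$. This set is independent in $G_\ell$.

Fix a rich set $B$ with leaf $\ell$. Since $G_\ell$ has fewer than $n$ edges, at most $2n/d=b/2$ of its vertices have degree above $d$. So at least $b/2$ balls of $B\setminus C_\ell$ have degree at most $d$. Each of them has a marked neighbor with probability at most $d\pi=1/L$. By Markov's inequality, with probability at least $1-2/L$ at least $b/4$ of them have no marked neighbor. By \eqref{eq:leaf}, all their neighbors lie outside $B$, so the marks on these balls are independent of this event. The number of them that are marked is binomial with mean at least $b\pi/4=L^3/16$. Hence
\begin{equation}\label{eq:free}
|B\cap J_\ell|\ge L^3/32
\end{equation}
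with probability $1-o(1)$. By averaging, we can fix the marks so that \eqref{eq:free} holds for all but $o(|\mathcal B|)$ of the sets in $\mathcal B$.

\emph{Partitioning the inputs into cubes.} Call two subsets of $\{1,\dots,n\}$ equivalent if they reach the same leaf $\ell$ and agree outside $J_\ell$. For a set $B$ with leaf $\ell$, let $F$ consist of the balls in $J_\ell$ that have no neighbor in $B\setminus J_\ell$. By \eqref{eq:leaf}, the class of $B$ is the \emph{cube}
\[
\{(B\setminus J_\ell)\cup X : X\subseteq F\}.
\]
Let $u=|F|$ and $t=k-|B\setminus J_\ell|$. The cube contains $\binom ut$ negative and $\binom u{t+1}$ positive members of $\mathcal B$. Call it \emph{large} if $u\ge L^3/32$. Since $B\cap J_\ell\subseteq F$, all but $o(|\mathcal B|)$ members of $\mathcal B$ lie in large cubes.

Call a large cube \emph{skew} if $|t-u/2|>u/\sqrt L$. In a skew cube, both $t$ and $t+1$ are at distance at least $u/(2\sqrt L)$ from $u/2$. By Hoeffding's inequality, the members of $\mathcal B$ make up a fraction of at most $2\exp(-u/(2L))\le2\exp(-L^2/64)$ of such a cube. The cubes are disjoint, so all skew cubes together contain at most $2^{n+1}\exp(-L^2/64)=o(|\mathcal B|)$ members of $\mathcal B$.

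In a large cube that is not skew,
\[
\binom u{t+1}\Big/\binom ut=\frac{u-t}{t+1}=1+O(1/\sqrt L).
\]
The tree gives the same output on the whole cube. This output is wrong for all negative or for all positive members. So it is wrong for a fraction of at least $1/2-o(1)$ of the members of $\mathcal B$ in the cube. Summing over these cubes completes the proof.
\end{proof}

Since $R_\varepsilon(n)$ is nonincreasing in $\varepsilon$, Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove \eqref{eq:main}.

\section{Smaller Error Probabilities}\label{sec:small}

Reducing the error by repetition would multiply the cost. It is much cheaper to make the verification in $\mathcal P$ more careful.

\begin{theorem}\label{thm:small}
\begin{enumerate}
\item[(a)] For every fixed $\varepsilon>0$ we have $R_\varepsilon(n)\le\frac{103}{96}n+o(n)$.
\item[(b)] For every fixed $\gamma>0$ and $j=\lceil5\gamma/2\rceil+3$ we have $R_{n^{-\gamma}}(n)\le\bigl(\frac76-\frac1{8j}\bigr)n+o(n)$.
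\end{enumerate}
\end{theorem}

\begin{proof}
In both parts we choose the pivots as in Section~\ref{sec:basic}. Unless we count directly, we then run a modification of $\mathcal P$. Its count $N$ will still never be too small, so we only have to bound the cost and the probability that $N$ is too large.

(a) Treat the mixed pairs of level $1$ like those of level $0$. Compare the first block with $g$ and add $2$ if they match. Otherwise the second block becomes a \emph{double suspect}. Assign to each double suspect its own randomly chosen ordinary suspect, and compare the two. If they match, add $3$. If not, compare both with $g$ and count accordingly. The remaining suspects form random triples as before. (Should there be too few ordinary suspects, compare all suspects of both kinds with $g$.)

By Lemma~\ref{lem:pairs}, w.v.h.p.\ there are $n/16+o(n)$ mixed pairs of level $1$ and $n/32+o(n)$ double suspects. Only $O(r)$ tests fail. The cost is
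\[
n+\frac n{16}+\frac n{32}-\frac23\cdot\frac n{32}+o(n)=\frac{103}{96}n+o(n).
\]
As in the proof of Lemma~\ref{lem:Perr}, with probability $1-o(1)$ we have $\Gamma\le n^{0.3}$, no gray block above level $1$, and no triple of impostors. At most $\Gamma$ double suspects do not have the color of $g$. Each of them is assigned an impostor with probability at most $9r/n$. So $N$ is exact except with probability $o(1)+n^{0.3}\cdot9r/n=o(1)$.

(b) Count the mixed pairs of all levels $i\ge1$ exactly, by comparing the first block with $g$ and, if it does not match, also the second. By Lemma~\ref{lem:pairs}, this costs $\frac38n/4^i+O(n^{0.6})$ comparisons on a fixed level $i$. Bounding the high levels as in the proof of that lemma gives $n/8+o(n)$ in total. On level $0$, use random groups of $j$ suspects instead of triples, each tested with $j-1$ comparisons. The cost is w.v.h.p.
\[
\frac23n+\frac18n+\frac14n+\frac{j-1}j\cdot\frac18n+o(n)=\Bigl(\frac76-\frac1{8j}\Bigr)n+o(n).
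\]
Now $N$ is exact unless some group consists of impostors only. As in \eqref{eq:triple}, this has probability at most $n(9r/n)^j=O(n^{1-0.4j})=o(n^{-\gamma})$. All other events we rely on hold w.v.h.p.
\end{proof}

In particular, the lower bound of $7n/6-o(n)$ for Las Vegas algorithms~\cite{Tight} does not extend to any polynomially small error probability.

\section{Conclusion and Open Questions}\label{sec:conclusion}

We have determined the bounded-error complexity of the majority problem with arbitrarily many colors. It is $n+o(n)$, compared with $7n/6+o(n)$ for Las Vegas algorithms and about $3n/2$ for deterministic ones. The algorithm classifies the balls with two pivots and avoids paying a second time for the balls that met the wrong pivot first.

We have not determined the leading coefficient for fixed $\varepsilon<1/10$, and we have not tried to optimize the constants $1/10$ and $103/96$. It is open whether $n+o(n)$ comparisons suffice for every fixed $\varepsilon>0$. By the remark in Section~\ref{sec:opt}, a counterexample would have to use close inputs with $\Theta(\sqrt n)$ gray balls. A second question concerns a bounded number of colors. Our lower bound uses about $n/2$ colors, and we do not know the bounded-error complexity even for three.

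\end{document}
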